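\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Ob}{\mathbf{O}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Sig}{\boldsymbol{\Sigma}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\ab}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\thb}{\boldsymbol{\theta}}
\newcommand{\xib}{\boldsymbol{\xi}}
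\newcommand{\pib}{\boldsymbol{\pi}}
\newcommand{\wh}{\hat{\mathbf{w}}}
\newcommand{\wt}{\tilde{\mathbf{w}}}
\newcommand{\la}{\lambda}
\newcommand{\map}{\mathrm{map}}
\newcommand{\NSE}{\mathrm{NSE}}
\newcommand{\aNSE}{\mathrm{aNSE}}

\begin{document}

\title{A Change-of-Variables Proof of the Exact Error Formula\\
for the Generalized $\ell_2^2$-LASSO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized $\ell_2^2$-LASSO estimates $\x_0\in\R^n$ from
$\y=\A\x_0+\sigma\vb\in\R^m$ by minimizing
$\frac12\|\y-\A\x\|^2+\sigma\la f(\x)$, with $f$ convex. For standard
Gaussian $\A$ and $\vb$, Thrampoulidis, Panahi and Hassibi determined its
normalized squared error when $\sigma\to0$ and $m,n$ grow proportionally.
Their proof compares the optimal costs of two problems by Gordon's min-max
theorem, and then extracts information about the minimizers. We give a short,
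self-contained proof that compares the minimizers directly. A change of
variables and an elementary determinant inequality show that the law of the
limiting error vector is at most $2\sqrt{\pi m}$ times the law of the
minimizer of a problem with no random matrix. That minimizer is close to an
explicit rescaled projection, and Chebyshev's inequality finishes the
argument. We use no Gaussian process comparison, minimax theorem or random
matrix asymptotics, and we add no hypothesis to the original theorem.
\end{abstract}

\section{Introduction}

\subsection{Generalized LASSO}
A standard way to estimate a structured vector $\x_0\in\R^n$ from
$\y=\A\x_0+\sigma\vb\in\R^m$ is to solve
\begin{equation}\label{eq:lasso}
\hat\x\in\arg\min_{\x}\ \tfrac12\|\y-\A\x\|^2+\sigma\la f(\x).
\end{equation}
The convex function $f$ encodes the structure, $\la>0$ is its weight, and
$\|\cdot\|$ is the Euclidean norm. With $f=\|\cdot\|_1$ this is Tibshirani's
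LASSO \cite{Tib}. As in \cite{OTH,TPH}, we call \eqref{eq:lasso} the
generalized $\ell_2^2$-LASSO.

\subsection{Performance Analysis and Related Literature}
For Gaussian $\A$ and $f=\|\cdot\|_1$, the exact error of \eqref{eq:lasso}
was predicted in \cite{DMM} and established in \cite{BM} by approximate
message passing. Stojnic \cite{Sto} treated a constrained variant by
combining Gordon's min-max theorem \cite{Gor} with convex duality. Oymak,
Thrampoulidis and Hassibi \cite{OTH} carried that method over to general $f$
and conjectured the small-noise error of \eqref{eq:lasso}. Thrampoulidis,
Panahi and Hassibi \cite{TPH} proved the conjecture. Their theorem is the
subject of this paper.

The shortest proofs we know use the convex Gaussian min-max theorem (CGMT)
\cite{TOH}, as \cite{TPH} does; see \cite{TAH,MM} for later forms of the
method. One writes \eqref{eq:lasso} as a min-max problem over compact sets
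and applies Gordon's inequality to it and to its dual. This compares its
optimal \emph{cost} with that of an auxiliary problem. The auxiliary cost is
then evaluated, and a growth estimate shows that vectors of the wrong norm
cost too much to be optimal. Malik and Hassibi \cite{MH} recently related the
optimality conditions of the two problems, under the assumption that their
solutions coincide.

A different line of work computes the distribution of an estimator from its
optimality conditions. Zhou \cite{Zhou} does so for the LASSO. Chaudhuri,
Monteleoni and Sarwate \cite{CMS} add a random linear term to the objective
and change variables from that term to the minimizer, a device that we
borrow. The closely related Kac--Rice formula was applied to empirical risk
minimization in \cite{MBB,AMS}. The work of Asgari, Montanari and Saeed
\cite{AMS} is the nearest to ours in method. For smooth losses and separable
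regularizers, they evaluate the exponential rate of the Kac--Rice integral by
random matrix theory, and obtain exact asymptotics in the convex case.

\subsection{Our Contribution}
We prove the theorem of \cite{TPH} without going through optimal costs. The
\emph{key observation} is that the density of the error vector need not be
evaluated. At every point, and in every dimension, it is at most
$2\sqrt{\pi m}$ times the density of the minimizer of an auxiliary problem
(Theorem~\ref{thm:comp}; the densities exist after a vanishing perturbation).
To our knowledge this inequality is new. The auxiliary problem is a small
modification of the one in \cite{Sto,OTH,TPH}, and the determinant identity
that we need is a special case of one of Marcus, Spielman and Srivastava
\cite{MSS}. We prove that identity too.

\section{Result}

\subsection{Setup}

\subsubsection{Assumptions}
All entries of $\A\in\R^{m\times n}$ and $\vb\in\R^m$ are independent
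$\Nn(0,1)$ variables. The function $f:\R^n\to\R$ is convex, and $\x_0$ does
not minimize it. Hence the subdifferential $\Sc:=\partial f(\x_0)$ is a
nonempty compact convex set with $\mathbf 0\notin\Sc$.

\subsubsection{Large system limit}
We consider a sequence of instances indexed by $n$. The quantities $m$, $f$,
$\x_0$ and $\la>0$ may all depend on $n$.

\subsubsection{Asymptotic NSE}
The normalized squared error and its small-noise limit are
\[
\NSE(\sigma):=\|\hat\x-\x_0\|^2/\sigma^2,\qquad
\aNSE:=\lim_{\sigma\to0}\NSE(\sigma).
\]

\subsubsection{Gaussian squared distance}
Let $\h\sim\Nn(0,\I_n)$. For $\tau\ge0$, let $\pib_\tau$ be the projection of
$\h$ onto $\tau\Sc$, let $d_\tau:=\|\h-\pib_\tau\|$, and set
\[
D(\tau):=\E\,d_\tau^2,\qquad C(\tau):=\E\,(\h-\pib_\tau)^T\pib_\tau .
\]
Since $\Sc$ is convex, so is $\tau\mapsto d_\tau$. The function $D$ is convex
and continuous, and $D'(\tau)=-2C(\tau)/\tau$ for $\tau>0$
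\cite[Lem.~C.2]{ALMT}.

\subsection{Result}

\subsubsection{Regime of operation}
For some constant $\epsilon>0$, we assume
\begin{equation}\label{eq:regime}
m/n\to\delta\in(0,\infty),\qquad \min_{\tau\ge0}D(\tau)<(1-\epsilon)m .
\end{equation}
The further condition $\min_\tau D(\tau)>\epsilon m$ of \cite{TPH} will not
be needed.

\subsubsection{Preliminaries}
For $\tau>0$ with $D(\tau)<m$, put
\[
\map(\tau):=\tau\,\frac{m-D(\tau)-C(\tau)}{\sqrt{m-D(\tau)}} .
\]
Exactly one such $\tau$ satisfies $\map(\tau)=\la$ \cite{OTH}. We write
$\tau_*=\map^{-1}(\la)$ for it. This fact serves only to define the formula
below: the proof applies to any solution of the equation.

\subsubsection{Theorem}

\begin{thm}[Thrampoulidis, Panahi and Hassibi {\cite{TPH}}]\label{thm:main}
Assume \eqref{eq:regime}, and let
\[
\eta(\la):=\frac{D(\map^{-1}(\la))}{m-D(\map^{-1}(\la))}.
\]
With probability tending to one, \eqref{eq:lasso} has a minimizer for all
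small $\sigma$, and $\aNSE$ exists, is finite, and does not depend on the
choice of minimizers. Moreover, as $n\to\infty$,
\begin{equation}\label{eq:main}
\frac{1}{\sqrt{1+\aNSE}}-\frac{1}{\sqrt{1+\eta(\la)}}\longrightarrow0
\quad\text{in probability.}
\end{equation}
In particular, $\aNSE-\eta(\la)\to0$ in probability if $\eta(\la)$ stays
bounded, and $\aNSE\to\infty$ in probability if $\eta(\la)\to\infty$.
\end{thm}

\subsection{Remarks}

\subsubsection{The form of the limit}
In \cite{TPH} the conclusion is written $\lim_n\aNSE=\eta(\la)$, although
$\eta(\la)$ depends on $n$. By \eqref{eq:main}, whenever $\eta(\la)$ has a
limit in $[0,\infty]$, $\aNSE$ converges to it in probability. No
normalization of $f$ or $\la$ is required.

\subsubsection{What is simpler}
The min-max proof needs Gordon's inequality, a minimax theorem, truncation of
the primal and dual variables, convergence of the auxiliary costs, and a
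passage from costs to minimizers. None of these appears here. Beyond basic
convex analysis, we use the change of variables formula, Rademacher's
theorem, Stirling's formula, and the inequalities of Poincar\'e and
Chebyshev. When $\eta(\la)$ is bounded, the only random quantities that must
concentrate are two scalars, at the single value $\tau_*$.

\subsubsection{Scope}
The CGMT is the more general tool. Our comparison uses the squared loss and
the Gaussian noise, and loses a factor of order $\sqrt m$ where the CGMT
loses a constant. We do not address the separate conjecture of \cite{TPH}
that $\aNSE=\sup_{\sigma>0}\NSE(\sigma)$.

\section{Proof Outline}
This section states three results and deduces Theorem~\ref{thm:main} from
them. All three are proved in the Appendix. We work in the one-point
compactification $\R^n\cup\{\infty\}$. If a function $L$ has at most one
minimizer, then $\arg\min L$ denotes that minimizer, or $\infty$ if there is
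none.

\subsection{First-order Approximation}
Substitute $\x=\x_0+\sigma\w$ in \eqref{eq:lasso}, subtract
$\sigma\la f(\x_0)$, and divide by $\sigma^2$. The objective becomes
\[
Q(\w)+\la\,\frac{f(\x_0+\sigma\w)-f(\x_0)}{\sigma},\qquad
Q(\w):=\tfrac12\|\A\w-\vb\|^2 .
\]
As $\sigma\to0$, the second term converges pointwise \cite[Thm.~23.4]{Roc} to
\begin{equation}\label{eq:F}
F(\w):=\max_{\s\in\la\Sc}\s^T\w .
\end{equation}
The subgradients of $F$ at $\w$ are the maximizers in \eqref{eq:F}. None of
them is zero, so $F$ has no minimizer. The following standard fact lets us
pass to the limit.

\begin{lem}\label{lem:limit}
Let $L_k,L:\R^n\to\R$ be convex, with $L_k\to L$ pointwise, and let $L$ have
at most one minimizer. Then every sequence of minimizers of the $L_k$ tends
to $\arg\min L$. If $\arg\min L\ne\infty$, then $L_k$ has a minimizer for all
large $k$.
\end{lem}

\subsection{Comparison of Minimizers}
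Let $g\sim\Nn(0,1)$ be independent of $\h$. The auxiliary problem replaces
$Q$ by
\[
\tilde Q(\w):=\tfrac12\max\{r(\w),0\}^2,\qquad
r(\w):=\sqrt m\sqrt{1+\|\w\|^2}-\h^T\w+g .
\]
The function $r$ is smooth and strictly convex, and $\tilde Q$ is convex and
continuously differentiable.

\begin{thm}\label{thm:comp}
Let $m,n\ge1$, and let $F:\R^n\to\R$ be any convex function without a
minimizer. Almost surely, each of $Q+F$ and $\tilde Q+F$ has at most one
minimizer. Put $\wh:=\arg\min(Q+F)$ and $\wt:=\arg\min(\tilde Q+F)$. Then
for every Borel set $B\subset\R^n\cup\{\infty\}$,
\[
\Pro(\wh\in B)\le2\sqrt{\pi m}\;\Pro(\wt\in B).
\]
\end{thm}

The reason is that, at a fixed $\w$, the gradients and Hessians of $Q$ and
$\tilde Q$ differ in only two ways. A $\chi_m$ variable is replaced by an
$\Nn(\sqrt m,1)$ variable, and a Wishart matrix by a multiple of its mean.
The effects of these two replacements on the density of the minimizer cancel,
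up to a constant.

\subsection{Analysis of the Auxiliary Optimization}
From now on $F$ is given by \eqref{eq:F}. Write
$\omega(\w):=(1+\|\w\|^2)^{-1/2}$.

\begin{lem}\label{lem:aux}
Assume \eqref{eq:regime} and fix $0<\gamma<\epsilon/4$. With probability
$1-O(1/m)$,
\[
\wt\ne\infty\quad\text{and}\quad
\big|\omega(\wt)-(1+\eta(\la))^{-1/2}\big|\le4\sqrt\gamma .
\]
\end{lem}

The idea is to compare $\wt$ with the explicit vector
$(\h-\pib_\tau)/\sqrt{m-d_\tau^2}$. That vector is optimal if one scalar
equation holds, and this equation is the empirical form of $\map(\tau)=\la$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:comp}, the conclusion of Lemma~\ref{lem:aux} holds for
$\wh$ with probability $1-O(m^{-1/2})$. On that event $\wh\ne\infty$.
Lemma~\ref{lem:limit} then shows that \eqref{eq:lasso} has minimizers for all
small $\sigma$, and that any choice of them satisfies
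$(\hat\x-\x_0)/\sigma\to\wh$. Hence $\aNSE=\|\wh\|^2$. Since $\gamma$ is
arbitrarily small, \eqref{eq:main} follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Tib} R.~Tibshirani, ``Regression shrinkage and selection via the
lasso,'' \emph{J. Roy. Statist. Soc. B}, vol.~58, 1996.
\bibitem{OTH} S.~Oymak, C.~Thrampoulidis, and B.~Hassibi, ``The squared-error
of generalized LASSO: A precise analysis,'' arXiv:1311.0830, 2013.
\bibitem{TPH} C.~Thrampoulidis, A.~Panahi, and B.~Hassibi, ``Asymptotically
exact error analysis for the generalized $\ell_2^2$-LASSO,''
arXiv:1502.06287, 2015.
\bibitem{DMM} D.~L. Donoho, A.~Maleki, and A.~Montanari, ``The
noise-sensitivity phase transition in compressed sensing,'' \emph{IEEE Trans.
Inf. Theory}, vol.~57, 2011.
\bibitem{BM} M.~Bayati and A.~Montanari, ``The LASSO risk for Gaussian
matrices,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{Sto} M.~Stojnic, ``A framework to characterize performance of LASSO
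algorithms,'' arXiv:1303.7291, 2013.
\bibitem{Gor} Y.~Gordon, ``On Milman's inequality and random subspaces which
escape through a mesh in $\R^n$,'' in \emph{Geometric Aspects of Functional
Analysis}, Springer, 1988.
\bibitem{TOH} C.~Thrampoulidis, S.~Oymak, and B.~Hassibi, ``The Gaussian
min-max theorem in the presence of convexity,'' arXiv:1408.4837, 2014.
\bibitem{TAH} C.~Thrampoulidis, E.~Abbasi, and B.~Hassibi, ``Precise error
analysis of regularized $M$-estimators in high dimensions,'' \emph{IEEE
Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{MM} L.~Miolane and A.~Montanari, ``The distribution of the Lasso:
Uniform control over sparse balls and adaptive parameter tuning,''
\emph{Ann. Statist.}, vol.~49, 2021.
\bibitem{MH} V.~Malik and B.~Hassibi, ``Deriving approximate message passing
from the convex Gaussian min-max theorem,'' arXiv:2606.27769, 2026.
\bibitem{Zhou} Q.~Zhou, ``Monte Carlo simulation for Lasso-type problems by
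estimator augmentation,'' arXiv:1401.4425, 2014.
\bibitem{CMS} K.~Chaudhuri, C.~Monteleoni, and A.~D. Sarwate,
``Differentially private empirical risk minimization,'' \emph{J. Mach. Learn.
Res.}, vol.~12, 2011.
\bibitem{MBB} A.~Maillard, G.~Ben Arous, and G.~Biroli, ``Landscape
complexity for the empirical risk of generalized linear models,'' in
\emph{Mathematical and Scientific Machine Learning}, 2020.
\bibitem{AMS} K.~Asgari, A.~Montanari, and B.~Saeed, ``Local minima of the
empirical risk in high dimension: General theorems and convex examples,''
arXiv:2502.01953, 2025.
\bibitem{MSS} A.~W. Marcus, D.~A. Spielman, and N.~Srivastava, ``Interlacing
families II: Mixed characteristic polynomials and the Kadison--Singer
problem,'' \emph{Ann. of Math.}, vol.~182, 2015.
\bibitem{ALMT} D.~Amelunxen, M.~Lotz, M.~B. McCoy, and J.~A. Tropp, ``Living
on the edge: Phase transitions in convex programs with random data,''
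\emph{Inf. Inference}, vol.~3, 2014. Lemma numbering as cited in \cite{TPH}.
\bibitem{Roc} R.~T. Rockafellar, \emph{Convex Analysis}. Princeton Univ.
Press, 1970.
\end{thebibliography}

\appendix

\subsection{Preliminaries}
To each $\w\in\R^n$ we attach the vectors
\[
\thb:=(\w,1)\in\R^{n+1},\qquad \ub:=\thb/\|\thb\|=(\ab,\omega(\w)),
\quad\text{where }\ab:=\w/\|\thb\| .
\]
Then $\nabla r(\w)=\sqrt m\,\ab-\h$. Also $\A\w-\vb=\G\thb$, where
$\G:=[\A,-\vb]$ is a standard Gaussian matrix. We need one inequality, which
is proved at the end of the Appendix.

\begin{lem}\label{lem:det}
Let $\M$ be positive definite, and let $\bb_1,\dots,\bb_k$ be independent
$\Nn(0,\Sig)$ vectors, $k\ge0$. For every $t>0$,
\[
\E\det\Big(\M+\sum_{i=1}^k\bb_i\bb_i^T\Big)\le
k!\,e^t\,t^{-k}\det(\M+t\Sig).
\]
\end{lem}

\subsection{Proof of Theorem~\ref{thm:comp}}

\subsubsection{Gradients and Hessians at a point}
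Fix $\w$. Let $\Pb:=\I_{n+1}-\ub\ub^T$, and let $\Sig:=\I_n-\ab\ab^T$ be its
upper left block.

Put $\chi:=\|\G\ub\|$, which has the $\chi_m$ law. Choose an orthogonal
matrix $\Ob$, as a measurable function of $\G\ub$, with
$\Ob\G\ub=\chi\mathbf e_1$. Then $\Ob\G=\chi\mathbf e_1\ub^T+\Ob\G\Pb$. The
matrix $\G\Pb$ is independent of $\G\ub$ and its law is invariant under
orthogonal maps on the left. So the rows of $\Ob\G\Pb$ are i.i.d.\
$\Nn(0,\Pb)$ and independent of $\chi$. Deleting the last column, we see that
the rows of $\Ob\A$ are
\[
\q:=\chi\ab+\bb_0,\quad\bb_1,\ \dots,\ \bb_{m-1},
\]
where the $\bb_i$ are i.i.d.\ $\Nn(0,\Sig)$ and independent of $\chi$. Since
$\Ob(\A\w-\vb)=\|\thb\|\chi\mathbf e_1$, we get
\begin{equation}\label{eq:jet}
\nabla Q(\w)=\|\thb\|\chi\,\q,\qquad
\nabla^2Q(\w)=\q\q^T+\sum_{i=1}^{m-1}\bb_i\bb_i^T .
\end{equation}

For $\tilde Q$ we reuse the same letters. Let $\z:=(-\h,g)$, let
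$\chi:=\sqrt m+\z^T\ub$, and let $\bb_0$ consist of the first $n$ entries of
$\Pb\z$. Now $\chi\sim\Nn(\sqrt m,1)$, and again $\bb_0\sim\Nn(0,\Sig)$ is
independent of $\chi$. With $\q:=\chi\ab+\bb_0$, we have
$r(\w)=\|\thb\|\chi$, $\nabla r(\w)=\q$ and
$\nabla^2r(\w)=\sqrt m\,\Sig/\|\thb\|$. So, when $\chi>0$,
\begin{equation}\label{eq:jet2}
\nabla\tilde Q(\w)=\|\thb\|\chi\,\q,\qquad
\nabla^2\tilde Q(\w)=\q\q^T+\sqrt m\,\chi\,\Sig .
\end{equation}

\subsubsection{Change of variables}
Let $F_0$ be smooth and strongly convex, and put $L:=Q+F_0$ and
$\tilde L:=\tilde Q+F_0$. Let $\xib\in\R^n$ be a random vector with density
$\rho$, independent of everything else. Let $\wh_0$ and $\wt_0$ minimize
$L(\w)-\xib^T\w$ and $\tilde L(\w)-\xib^T\w$. We claim that, for every Borel
set $B\subset\R^n$,
\begin{equation}\label{eq:smooth}
\Pro(\wh_0\in B)\le2\sqrt{\pi m}\;\Pro(\wt_0\in B).
\end{equation}

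By strong convexity, $\nabla L$ and $\nabla\tilde L$ are bijections of
$\R^n$, and they send $\wh_0$ and $\wt_0$ to $\xib$. The first is $C^1$
everywhere, and the second is $C^1$ on the open set $\{r>0\}$. Change
variables in the integral over $\xib$ and apply Tonelli's theorem:
\begin{align}
\Pro(\wh_0\in B)&=\int_B\E\big[\rho(\nabla L(\w))\det\nabla^2L(\w)\big]
\,d\w,\label{eq:cv}\\
\Pro(\wt_0\in B)&\ge\int_B\E\big[\mathbf 1_{\{r(\w)>0\}}\,
\rho(\nabla\tilde L(\w))\det\nabla^2\tilde L(\w)\big]\,d\w .\label{eq:cv2}
\end{align}
We compare the two integrands at a fixed $\w$. For $x>0$, with
$\q=x\ab+\bb_0$, define
\[
H(x):=\E_{\bb_0}\Big[\rho\big(\nabla F_0(\w)+\|\thb\|x\,\q\big)
\det\big(\nabla^2F_0(\w)+\q\q^T+\sqrt m\,x\,\Sig\big)\Big].
\]
By \eqref{eq:jet2}, the integrand of \eqref{eq:cv2} equals
\begin{equation}\label{eq:int2}
\int_0^\infty H(x)\,\frac{e^{-(x-\sqrt m)^2/2}}{\sqrt{2\pi}}\,dx .
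\end{equation}
In the integrand of \eqref{eq:cv}, use \eqref{eq:jet} and condition on
$\chi=x$ and $\bb_0$. This fixes the gradient. Apply Lemma~\ref{lem:det} with
$\M=\nabla^2F_0(\w)+\q\q^T$, $k=m-1$ and $t=\sqrt m\,x$. The integrand is
therefore at most
\begin{equation}\label{eq:int1}
\int_0^\infty H(x)\cdot\frac{(m-1)!\,e^{\sqrt m\,x}}{(\sqrt m\,x)^{m-1}}
\cdot\frac{x^{m-1}e^{-x^2/2}}{2^{m/2-1}\Gamma(m/2)}\,dx ,
\end{equation}
where the last factor is the $\chi_m$ density. The powers of $x$ cancel.
After completing the square, \eqref{eq:int1} is exactly \eqref{eq:int2}
multiplied by
\[
\kappa_m:=\frac{\sqrt{2\pi}\,e^{m/2}}{2^{m/2-1}\,m^{(m-1)/2}}\cdot
\frac{\Gamma(m)}{\Gamma(m/2)} .
\]
The ratio $\Gamma(x)/(x^{x-1/2}e^{-x})$ in Stirling's formula is decreasing,
so $\Gamma(m)/\Gamma(m/2)\le2^{(m-1)/2}m^{m/2}e^{-m/2}$. Thus
$\kappa_m\le2\sqrt{\pi m}$, which proves \eqref{eq:smooth}.

\subsubsection{Uniqueness}
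Now let $F$ be as in the theorem. Since $F$ has no minimizer, $\nabla Q$ is
nonzero at every minimizer of $Q+F$, and $\nabla\tilde Q$ is nonzero at every
minimizer of $\tilde Q+F$. So $\G\thb\ne\mathbf 0$ at the former and $r>0$ at
the latter. As $r$ is strictly convex, the midpoint of two distinct
minimizers of $\tilde Q+F$ would have a smaller value. Hence there is at most
one.

For $Q+F$ we use the usual envelope argument. For $R\in\mathbb N$, the
function
\[
\Phi_R(\G):=\min_{\|\w\|\le R}\ \tfrac12\|\G\thb\|^2+F(\w)
\]
is locally Lipschitz. By Rademacher's theorem, all the $\Phi_R$ are almost
surely differentiable at $\G$. Suppose that they are, and that $\w$ minimizes
$Q+F$ with $\|\w\|\le R$. The nonnegative function
$\G'\mapsto\frac12\|\G'\thb\|^2+F(\w)-\Phi_R(\G')$ vanishes at $\G$, so
$\nabla\Phi_R(\G)=(\G\thb)\thb^T$. This matrix determines $\thb$, because its
last column is the nonzero vector $\G\thb$. Any two minimizers lie in a
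common ball, so they are equal.

\subsubsection{Removing the smoothing}
Let $F_k$ be $\|\w\|^2/k$ plus the convolution of $F$ with a smooth
probability density supported in the ball of radius $1/k$. Let
$\xib\sim\Nn(0,\I_n)$ be independent of everything else. The minimizers
$\wh_k$ of $Q+F_k-\xib^T\w/k$ and $\wt_k$ of $\tilde Q+F_k-\xib^T\w/k$
satisfy \eqref{eq:smooth}. By Lemma~\ref{lem:limit}, they converge almost
surely to $\wh$ and $\wt$. Dominated convergence gives
$\E\,\Psi(\wh)\le2\sqrt{\pi m}\,\E\,\Psi(\wt)$ for every continuous
$\Psi\ge0$ on the compact metrizable space $\R^n\cup\{\infty\}$. By
regularity of Borel measures, the same holds for indicators of Borel sets.
\qed

\subsection{The Auxiliary Optimization for Fixed $\h$ and $g$}
Let $F$ be given by \eqref{eq:F}. For $\tau>0$ with $d_\tau^2<m$, define
\[
e_\tau:=\frac{m-\h^T(\h-\pib_\tau)}{\sqrt{m-d_\tau^2}}+g-\frac{\la}{\tau}.
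\]

\begin{lem}\label{lem:stab}
If $\tau>0$ and $d_\tau^2<m$, then $\wt\ne\infty$ and
\begin{equation}\label{eq:stab}
\Big|\omega(\wt)-\sqrt{1-d_\tau^2/m}\Big|^2\le\frac{2|e_\tau|}{\sqrt m}.
\end{equation}
In addition, $\tilde\tau:=\la/r(\wt)>0$ satisfies
\begin{equation}\label{eq:side}
(\tau-\tilde\tau)\,e_\tau\ge0,\qquad
\omega(\wt)^2\le1-d_{\tilde\tau}^2/m .
\end{equation}
\end{lem}

\begin{proof}
Put $\beta:=\la/\tau$ and $\w:=(\h-\pib_\tau)/\sqrt{m-d_\tau^2}$. Direct
substitution gives
\[
\omega(\w)=\sqrt{1-d_\tau^2/m},\qquad\nabla r(\w)=-\pib_\tau,\qquad
r(\w)=\beta+e_\tau .
\]
The vector $\h-\pib_\tau$ is an outer normal to $\tau\Sc$ at $\pib_\tau$. So
$\beta\pib_\tau$ attains the maximum in \eqref{eq:F}, that is,
$-\beta\nabla r(\w)\in\partial F(\w)$. Next, for every $\w'$,
\[
\tilde Q(\w')+F(\w')\ge\beta r(\w')-\tfrac12\beta^2+\beta\pib_\tau^T\w'
\ge\beta(\sqrt m-d_\tau)\|\w'\|+\beta g-\tfrac12\beta^2 .
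\]
The right side tends to infinity with $\|\w'\|$, so $\wt\ne\infty$. As noted
in the proof of uniqueness, $\tilde\beta:=r(\wt)>0$. Optimality gives
$-\tilde\beta\nabla r(\wt)\in\partial F(\wt)$.

Let $\tilde\thb,\tilde\ub,\tilde\ab$ be the vectors attached to $\wt$, and
put $\Delta:=\frac{\sqrt m}{2}\|\ub-\tilde\ub\|^2$. Since
$\|\tilde\thb\|\ge1$,
\[
r(\wt)-r(\w)-\nabla r(\w)^T(\wt-\w)
=\sqrt m\,\|\tilde\thb\|\,(1-\ub^T\tilde\ub)\ge\Delta ,
\]
and the same bound holds with $\w$ and $\wt$ exchanged. The two subgradient
inequalities therefore give
\[
F(\wt)-F(\w)\ge\beta\big(\Delta+r(\w)-r(\wt)\big),\qquad
F(\w)-F(\wt)\ge\tilde\beta\big(\Delta+r(\wt)-r(\w)\big).
\]
Add them, and use $r(\w)-r(\wt)=e_\tau-(\tilde\beta-\beta)$:
\begin{equation}\label{eq:key}
(\beta+\tilde\beta)\,\Delta\le
(\tilde\beta-\beta)\,e_\tau-(\tilde\beta-\beta)^2\le
(\tilde\beta-\beta)\,e_\tau .
\end{equation}
As $|\tilde\beta-\beta|\le\beta+\tilde\beta$, we get $\Delta\le|e_\tau|$. The
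last coordinate of $\ub-\tilde\ub$ is $\omega(\w)-\omega(\wt)$, so
\eqref{eq:stab} follows.

The first part of \eqref{eq:side} follows from \eqref{eq:key}, because
$\tilde\beta-\beta$ has the sign of $\tau-\tilde\tau$. For the second,
$\h-\sqrt m\,\tilde\ab=-\nabla r(\wt)\in\tilde\tau\Sc$, and so
$d_{\tilde\tau}^2\le m\|\tilde\ab\|^2=m(1-\omega(\wt)^2)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:aux}}

\subsubsection{Concentration at one value of $\tau$}
Let $\tau>0$ be deterministic, with $D(\tau)\le(1-2\gamma)m$. Put
$X:=d_\tau^2$ and $Y:=\h^T(\h-\pib_\tau)$. Their means are $D(\tau)$ and
$D(\tau)+C(\tau)$, and $|\E Y|\le\sqrt{nm}$ by Cauchy--Schwarz. As functions
of $\h$, they satisfy $\|\nabla X\|=2d_\tau$ and
$\|\nabla Y\|\le d_\tau+\|\h\|$ almost everywhere, since
$\h\mapsto\h-\pib_\tau$ is $1$-Lipschitz. The Gaussian Poincar\'e inequality
states that $\operatorname{Var}Z\le\E\|\nabla Z\|^2$ for locally Lipschitz
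$Z=Z(\h)$. It gives $\operatorname{Var}X\le4m$ and
$\operatorname{Var}Y\le2m+2n$. So $X/m$, $Y/m$ and $g/\sqrt m$ have bounded
means and variances $O(1/m)$. Now
\[
\frac{e_\tau+\la/\tau}{\sqrt m}=\frac{1-Y/m}{\sqrt{1-X/m}}+\frac{g}{\sqrt m},
\]
and the right side is a Lipschitz function of these three variables on
bounded sets where $X/m\le1-\gamma$. By Chebyshev's inequality, with
probability $1-O(1/m)$,
\begin{equation}\label{eq:conc}
|d_\tau^2-D(\tau)|\le\gamma m,\qquad|e_\tau-\bar e_\tau|\le\gamma\sqrt m,
\quad\text{where }\ \bar e_\tau:=\frac{\map(\tau)-\la}{\tau}.
\end{equation}
The implied constant depends only on $\gamma$ and an upper bound for $n/m$.

\subsubsection{The case $D(\tau_*)\le(1-2\gamma)m$}
Note that $(1+\eta(\la))^{-1/2}=\sqrt{1-D(\tau_*)/m}$ and
$\bar e_{\tau_*}=0$. On the event \eqref{eq:conc} for $\tau=\tau_*$,
Lemma~\ref{lem:stab} gives $\wt\ne\infty$ and
\[
\Big|\omega(\wt)-\sqrt{1-D(\tau_*)/m}\Big|\le
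\sqrt{2\gamma}+\sqrt\gamma\le4\sqrt\gamma .
\]
If $\eta(\la)$ stays bounded, this is the only case that occurs once $\gamma$
is small enough.

\subsubsection{The case $D(\tau_*)>(1-2\gamma)m$}
Here $(1+\eta(\la))^{-1/2}<\sqrt{2\gamma}$, so it is enough to show that
$\wt\ne\infty$ and $\omega(\wt)\le4\sqrt\gamma$. By \eqref{eq:regime} and the
continuity of $D$, choose $\tau_0>0$ with $D(\tau_0)<(1-\epsilon)m$. Then
choose $\tau$ strictly between $\tau_0$ and $\tau_*$ with
$D(\tau)=(1-2\gamma)m$. Work on the event that \eqref{eq:conc} holds at both
$\tau_0$ and $\tau$. Since $4\gamma<\epsilon$,
\begin{equation}\label{eq:order}
d_{\tau_0}^2<(1-3\gamma)m\le d_\tau^2<m .
\end{equation}
In particular, $\wt\ne\infty$. If $|e_\tau|\le\gamma\sqrt m$, then
\eqref{eq:stab} gives
$\omega(\wt)\le\sqrt{3\gamma}+\sqrt{2\gamma}\le4\sqrt\gamma$.

Otherwise $e_\tau$ has the sign of $\bar e_\tau$. On the interval
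$\{t>0:D(t)<m\}$, the function $\psi:=\sqrt{m-D}$ is concave, so the
intercept $\psi(t)-t\psi'(t)$ of its tangent line is nondecreasing. This
intercept equals $\map(t)/t$, because $D'(t)=-2C(t)/t$. Hence $\bar e_t$ is
strictly increasing in $t$, and $e_\tau$ has the sign of $\tau-\tau_*$. By
\eqref{eq:side}, $\tilde\tau$ equals $\tau$ or lies on the same side of it as
$\tau_*$. So $\tau$ is between $\tau_0$ and $\tilde\tau$. Convexity of
$t\mapsto d_t$ and \eqref{eq:order} now force $d_{\tilde\tau}\ge d_\tau$, and
\eqref{eq:side} gives $\omega(\wt)\le\sqrt{3\gamma}$. \qed

\subsection{Proofs of Auxiliary Results}

\subsubsection{Lemma~\ref{lem:limit}}
Pointwise convergence of finite convex functions is uniform on compact sets
\cite[Thm.~10.8]{Roc}. If $L$ has a minimizer $\w$, then $L>L(\w)$ on any
given sphere centered at $\w$. So $L_k>L_k(\w)$ on that sphere for all large
$k$. By convexity, $L_k$ then attains its minimum, and only inside the
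sphere. If $L$ has no minimizer, then minimizers of the $L_k$ have no finite
limit point, since such a point would minimize $L$. \qed

\subsubsection{Lemma~\ref{lem:det}}
For any square matrix $\N$, we have
$\det(\N+\bb\bb^T)=\det\N+\bb^T\operatorname{adj}(\N)\bb$. So for
$\bb\sim\Nn(0,\Sig)$,
\[
\E\det(\N+s\Sig+\bb\bb^T)=(1+\partial_s)\det(\N+s\Sig).
\]
Let $p(s):=\det(\M+s\Sig)=\sum_jp_js^j$. The coefficients $p_j$ are
nonnegative, because $p(s)=\det\M\cdot\prod_i(1+s\mu_i)$, where the
$\mu_i\ge0$ are the eigenvalues of $\M^{-1/2}\Sig\M^{-1/2}$. Integrating out
$\bb_1,\dots,\bb_k$ one at a time, as in \cite{MSS}, gives
\[
\E\det\Big(\M+\sum_{i=1}^k\bb_i\bb_i^T\Big)
=(1+\partial_s)^kp(s)\Big|_{s=0}
=\sum_{j\le k}\frac{k!}{(k-j)!}\,p_j .
\]
Finally, $1/(k-j)!\le e^t\,t^{j-k}$, so the sum is at most
$k!\,e^t\,t^{-k}p(t)$. \qed

\end{document}
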